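# Conformal Selective Prediction with Unbounded or Loosely Bounded Risks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A selective predictor chooses which outputs of a model to trust. The SCoRE procedure of Bai and Jin (2026) controls the expected average risk of the trusted outputs under exchangeability. It needs a known upper bound $B$ on the risk, and it subtracts $B$ from the available budget. We construct a procedure, SCoRE⁺, that has the same finite-sample guarantee and selects every point that SCoRE selects. It also applies to unbounded risks, for which it controls the risk truncated at $\alpha(n+1)$ times the selected fraction. Here $\alpha$ is the target level and $n$ is the calibration size.

Suppose the oracle selects a fraction $t^*$ of the test points and $B/(\alpha n)\to\theta$. Then SCoRE falls short of the oracle for every $\theta>0$. SCoRE⁺ matches the oracle for every $\theta<t^*$, and no valid procedure does so for $\theta>t^*$. For a fixed bound and a margin condition, no valid score-based enlargement of deterministic SCoRE⁺ adds more than $O(1+m/n)$ of the $m$ test points in expectation. We also show that the direct analogue of the Benjamini–Hochberg procedure is invalid for continuous risks.

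## 1 Introduction

A model that may abstain should be judged by the errors it makes when it does not. For binary errors, conformal selection controls the expected error rate among trusted predictions in finite samples (Jin and Candès, 2023). Bai and Jin (2026) extended this guarantee to risks in a known interval $[0,B]$ with Selective Conformal Risk control with E-values (SCoRE).

SCoRE protects against an unseen test risk by allowing it to equal $B$. This is costly for many continuous risks. Squared errors and monetary losses often have no natural bound, and a bound that covers every possible case can far exceed all observed risks. The cost is governed by $B/(\alpha n)$. With $100$ calibration points and a target equal to five percent of the bound, about a fifth of the total budget is spent before anything is selected. We therefore ask:

> *How much does finite-sample selective risk control have to depend on an upper bound for the risk?*

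### 1.1 Our contributions

We introduce SCoRE⁺, which is computed by one sort and a few linear scans. It has the same tuning parameter $\gamma\in(0,\alpha]$ as SCoRE and the following properties.

1. **Validity without boundedness.** For arbitrary exchangeable nonnegative risks, it controls the selective deployment risk truncated at $\alpha(n+1)|\mathcal R|/m$, where $\mathcal R$ is the selected set. When the risks are bounded by $B$, the truncation is inactive (Theorem 3.1).
2. **Uniform improvement.** Its selection contains that of SCoRE on every dataset with risks in $[0,B]$. This holds for every $\gamma\le\alpha$, with or without randomized boosting (Theorem 3.1).
3. **Optimal dependence on the bound.** It matches the oracle whenever $B/(\alpha n)\to\theta<t^*$, whereas SCoRE needs $\theta=0$ (Theorem 4.2). Neither the threshold $t^*$ nor the truncation level can be improved (Theorem 4.3).
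4. **Second-order optimality without randomization.** For fixed $B$ and $\gamma<\alpha$, under a margin condition, it uses the level up to $O(1/n+1/m)$. A valid score-based enlargement can add only $O(1+m/n)$ points in expectation (Theorem 4.4).

**Paper outline.** Section 2 gives the setup and reviews earlier work. Section 3 constructs the procedure and states its finite-sample properties. Section 4 treats power and lower bounds, and Section 5 treats covariate shift. The longer proofs are in Appendix A.

## 2 Problem setup

### 2.1 Deployment risk

Let $(X_i,Y_i)_{i=1}^{n+m}$ be exchangeable, with $n,m\ge1$. The first $n$ pairs form the calibration set, and only the features of the other $m$ are observed. A model $f$ and a score $s$ are fixed in advance, and small scores suggest small risks. Write $s_i=s(X_i)$ and $L_i=\mathcal L(f,X_i,Y_i)\in[0,\infty)$. The *selective deployment risk* of a selection $\mathcal R\subseteq[m]$ is
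$$
\mathrm{SDR}=\mathbb E\left[\frac{\sum_{j\in\mathcal R}L_{n+j}}{1\vee|\mathcal R|}\right].
$$

Fix $0<\gamma\le\alpha$ and put
$$
c=\frac{\alpha(n+1)}m,\quad c_\gamma=\frac{\gamma(n+1)}m,\quad
A(t)=\sum_{i=1}^nL_i\mathbf 1\{s_i\le t\},\quad R(t)=\sum_{j=1}^m\mathbf 1\{s_{n+j}\le t\}.
$$
Let $s_{(1)}\le\dots\le s_{(m)}$ be the ordered test scores, and let $A_r=A(s_{(r)})$. Ties are allowed, and test point $j$ has rank $\rho_j=1+\#\{k:s_{n+k}<s_{n+j}\}$. The *step-up count with offset* $z\ge0$ is
$$
\nu(z)=\max\{r\in[m]:z+A_r\le c_\gamma r\},\qquad \max\varnothing=0 .
$$
It is nonincreasing in $z$.

### 2.2 Risk-adjusted e-values and SCoRE

Given $E_1,\dots,E_m\ge0$, the e-BH procedure (Wang and Ramdas, 2022) finds the largest $k$ such that at least $k$ of them reach $m/(\alpha k)$, and selects those. *Boosting* applies it to $E_j/\xi_j$, where the $\xi_j$ are uniform on $[0,1]$ and independent of the data. The $\xi_j$ are either all equal (*homogeneous*) or mutually independent (*heterogeneous*).

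For bounded risks, Bai and Jin (2026, Sections 3.3 and 5.2) prove that all three versions have $\mathrm{SDR}\le\alpha$ whenever
$$
\mathbb E[L_{n+j}E_j]\le1\quad\text{for all }j. \tag{1}
$$
Their main validity theorem (Section 5.1) states that (1) holds for risks in $[0,B]$ and
$$
E_j^{\mathrm S}=\inf_{\ell\in[0,B]}\frac{(n+1)\mathbf 1\{s_{n+j}\le t_j(\ell)\}}{\ell+A(t_j(\ell))}. \tag{2}
$$
Here $t_j(\ell)$ is the largest calibration or test score $t$ satisfying
$$
\ell\,\mathbf 1\{s_{n+j}\le t\}+A(t)\le c_\gamma\Big(1+\sum_{k\ne j}\mathbf 1\{s_{n+k}\le t\}\Big),
$$
or $-\infty$ if there is none. The ratio in (2) is zero when the indicator vanishes. SCoRE is e-BH applied to (2).

Bai and Jin also show that, for a fixed bound and $\gamma<\alpha$, unboosted SCoRE has the limiting power of the oracle at level $\gamma$. Its limiting power is zero for $\gamma>\alpha$, and they leave the case $\gamma=\alpha$ open.

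### 2.3 Related work

**Selective risk control.** The error criterion, condition (1) and the use of e-BH are taken from Bai and Jin (2026), which is the closest work. Zhu and Simeone (2026) use risk-adjusted e-values for post-hoc selection. Yu and Liu (2026) give high-probability certificates for bounded losses on a finite grid.

**Conformal risk control.** Reserving a worst-case loss for the test point goes back to Angelopoulos et al. (2024). Angelopoulos (2026) obtains guarantees from leave-one-out stability. Bai and Ramdas (2026) generalize e-closure and uniformly improve conformal risk control for bounded losses by spending unused budget. Like these works, we verify a deterministic inequality on an augmented sample. Unbounded means admit no nontrivial distribution-free inference (Bahadur and Savage, 1956; see also Bates et al., 2021). Our lower bound is a quantitative form of that contamination argument.

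**Multiple testing.** Conditional calibration (Fithian and Lei, 2022; Lee and Ren, 2024) and closure (Ramdas, 2026) are general ways to enlarge a selection. We do not claim to contain the procedures they produce, but the optimality results of Section 4 do not depend on how a competitor is constructed. Our scan resembles the step-up-down tests of Tamhane, Liu and Dunnett (1998), with a data-dependent starting rank. Our stability check is similar in spirit to propose–test–release (Dwork and Lei, 2009).

Lim (2026) shows that the Benjamini–Hochberg (BH) procedure can fail for covariate-weighted conformal p-values, with an excess of order $n^{-1/2}$ caused by a random switch in the selection. Proposition 3.4 exhibits a related effect for exchangeable data with continuous risks.

## 3 Selective risk control without a tight bound

### 3.1 Construction of e-values

The procedure takes a *nominal* bound $B\ge0$. This need not be a true bound, and $B=0$ is allowed. Let $\bar L=\max_{i\le n}L_i$. Put $\kappa=\min\{1-\gamma/\alpha,\,1/3\}$ if $\gamma<\alpha$, and $\kappa=1/3$ if $\gamma=\alpha$. Define two offsets by
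$$
(\omega,\tilde\omega)=
\begin{cases}
\big(B,\,(1+\kappa)B\big)&\text{if }\kappa B<\bar L\le B,\\
(2\bar L,\,2\bar L)&\text{otherwise.}
\end{cases}\tag{3}
$$
Both are nondecreasing functions of $\bar L$, and $\bar L\le\omega\le\tilde\omega$.

**Algorithm 1 (SCoRE⁺).**

1. *Step up at level $\gamma$.* Set $a=\nu(\omega)$.
2. *Step down at level $\alpha$.* Let $b$ be the largest integer in $[a,m]$ such that $\tilde\omega+A_r\le cr$ for all $a<r\le b$. The candidates are $\mathcal C=\{j:\rho_j\le b\}$.
3. *Measure stability.* Set $\bar a=\nu(\omega-\bar L)$ and $D=\max\{cb,\ c_\gamma\bar a,\ B\}$.
4. *Form e-values.* Set $E_j=d_j(n+1)/D$ for $j\in\mathcal C$, and $E_j=0$ otherwise. Here $d_j=1$, with one exception: if $\gamma=\alpha$, $0<\bar L\le B/3$ and $\rho_j>\nu(B)$, then $d_j=1-\bar L/B$.
5. Apply e-BH at level $\alpha$, with or without boosting.

If rank $r$ passes the inequality in Step 1 or Step 2 and $s_{(r+1)}=s_{(r)}$, then rank $r+1$ passes it too. So ties are never split, and $|\mathcal C|=b$. When $\gamma=\alpha$, Step 2 adds nothing and $b=a$.

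Write $\mathcal R$ for the unboosted output. There are $b$ nonzero e-values, each at most $m/(\alpha b)$. Hence $\mathcal R=\mathcal C$ if $D=cb$ and no candidate has $d_j<1$, and $\mathcal R=\varnothing$ otherwise. For $\gamma<\alpha$ the rule is simply:
$$
\text{select the $b$ smallest test scores if }\ \gamma\bar a\le\alpha b\ \text{ and }\ B\le cb,\ \text{ and otherwise abstain.} \tag{4}
$$
When $\bar L\le\kappa B$, the bound enters (4) only through the minimum selection size $B/c$. It is no longer subtracted from the budget.

### 3.2 Validity and comparison with SCoRE

Our main result is the following. Its proof is in Appendices A.1 and A.2.

**Theorem 3.1.** *Suppose the data are exchangeable and the risks are nonnegative. Fix $B\ge0$ and $0<\gamma\le\alpha$.*

*(i) For every $j$, we have $\mathbb E[\min(L_{n+j},D)\,E_j]\le1$. Moreover,*
$$
\mathbb E\left[\frac1{1\vee|\mathcal R|}\sum_{j\in\mathcal R}\min\Big\{L_{n+j},\ \alpha(n+1)\frac{|\mathcal R|}m\Big\}\right]\le\alpha . \tag{5}
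$$

*(ii) If the risks are at most $B$, then (1) holds, and all three versions of SCoRE⁺ have $\mathrm{SDR}\le\alpha$.*

*(iii) Let $B>0$. On every dataset with $\bar L\le B$, each version of SCoRE⁺ selects a superset of the corresponding version of SCoRE with the same $B$, $\gamma$ and boosting variables.*

Two observations drive the proof. First, among the $n$ calibration risks and one test risk, at most one can exceed all the others. Whenever another point plays the role of the test point, that largest risk is observed, and budget can be reserved for it. Second, a forward scan reaches a point before that point's risk can affect the scan. This lets Step 2 spend the budget between $\gamma$ and $\alpha$.

The theorem also bounds the untruncated SDR for any integrable risk.

**Corollary 3.2.** *For any nominal bound $B>0$, the unboosted procedure satisfies*
$$
\mathrm{SDR}\le\alpha+\frac{\alpha(n+1)}B\,\mathbb E(L_1-B)_+ .
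$$
*If $B=\theta\alpha(n+1)$ for a fixed $\theta>0$ and $L_1$ has a fixed integrable law, the excess over $\alpha$ tends to zero.*

*Proof.* A nonempty output has $c|\mathcal R|=D\ge B$. The truncation in (5) therefore removes at most $(c/B)\sum_{j=1}^m(L_{n+j}-B)_+$. Take expectations. ∎

**Remark 3.3.** Take $m=1$, $B=0$ and $\gamma=\alpha$. The rule deploys when $2\bar L+A(s_{n+1})\le\alpha(n+1)$. By (5), it controls the marginal deployment risk $\mathbb E[L_{n+1}\mathbf 1\{\text{deploy}\}]$ for all risks bounded by $\alpha(n+1)$, without using the value of the bound.

### 3.3 The Benjamini–Hochberg analogue is invalid

For risks in $[0,1]$, it is natural to apply BH (Benjamini and Hochberg, 1995) to $p_j=(1+A(s_{n+j}))/(n+1)$. For binary risks this is conformal selection, which is valid. For general risks with $\bar L>1/3$, it outputs the candidate set of Algorithm 1 at $\gamma=\alpha$ and $B=1$, omitting the stability check. The next result, proved in Appendix A.6, shows that no constant offset can replace that check.

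**Proposition 3.4.** *For every $\alpha\in(0,1)$ there is an i.i.d. model with risks in $[0,1]$ that has the following property. Let $m=n$, fix any $z\ge0$, and select the $\max\{r:z+A_r\le cr\}$ smallest test scores. Then $\sqrt n(\mathrm{SDR}-\alpha)$ converges to a positive constant.*

## 4 Asymptotics and optimality

In this section the data are i.i.d. from a fixed law $P$, with $\mathbb EL<\infty$ and an atomless score. Both procedures use the scores only through their order. We may therefore replace each score by its probability integral transform $U$, which is uniform on $[0,1]$. Define
$$
l(u)=\mathbb E[L\mid U=u],\qquad G(t)=\int_0^tl(u)\,du,\qquad \mathcal O_t=\{j:U_{n+j}\le t\}.
$$

**Assumption 4.1.** There are $0<t_0<t^*<1$ such that $G(t_0)<\gamma t_0$, $G(t)<\alpha t$ on $[t_0,t^*)$, and $G(t)>\alpha t$ on $(t^*,1]$.

Thus $G(t^*)=\alpha t^*$, and $\mathcal O_{t^*}$ is the oracle selection: $t^*$ is the largest fixed cutoff with population selective risk at most $\alpha$. When $t^*\in(0,1)$, the regularity condition of Bai and Jin (2026, Section 5.3) at level $\alpha$ implies Assumption 4.1 for all $\gamma\le\alpha$ close enough to $\alpha$. If $l$ is nondecreasing and $\mathbb EL>\alpha$, the assumption holds for every $\gamma\in(l(0+),\alpha]$.

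We say that selections $\mathcal R'$ *track* $t$ if $|\mathcal R'\triangle\mathcal O_t|/m\to0$ in probability. For any bounded reward, their power (the expected total reward divided by $m$) then converges to that of $\mathcal O_t$. Limits are taken as $n,m\to\infty$, at any relative rate unless stated otherwise.

### 4.1 Loose bounds: a sharp threshold

To describe a bound that is not negligible relative to the budget, let
$$
B=B_n,\qquad B_n/(\alpha n)\to\theta\in[0,\infty).
$$
A fixed bound corresponds to $\theta=0$.

**Theorem 4.2.** *Suppose Assumption 4.1 holds.*

*(i) Let $\theta<t^*$. If $\gamma<\alpha$, unboosted SCoRE⁺ tracks $t^*$. If $\gamma=\alpha$, homogeneously boosted SCoRE⁺ tracks $t^*$.*

*(ii) Every version of SCoRE selects at most a fraction $t_{\theta,\gamma}+o_P(1)$ of the test points, where*
$$
t_{\theta,\gamma}=\sup\{t\in[0,1]:\alpha\theta+G(t)\le\gamma t\},\qquad\sup\varnothing=0 .
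$$
*We have $t_{\theta,\gamma}<t^*$ unless $\theta=0$ and $\gamma=\alpha$.*

*(iii) If $\gamma=\alpha$, the risks are at most $B_n$, and $m/n^2\to\infty$, then unboosted SCoRE selects nothing with probability tending to one.*

For example, let $L=4\alpha U$, so that $G(t)=2\alpha t^2$ and $t^*=1/2$. For $1/8<\theta<1/2$, every version of SCoRE with $\gamma\le\alpha$ has limiting power zero. SCoRE⁺ selects half of the test points under the same finite-sample guarantee.

The range in part (i) is the largest possible, up to its endpoint. In the next theorem, a procedure is any rule, possibly randomized, based on $(X_i,L_i)_{i\le n}$ and the test features.

**Theorem 4.3.** *Let $P$ have bounded risk and satisfy Assumption 4.1. In parts (i) and (ii), suppose its risk is at most $B_n$ for all $n$.*

*(i) Suppose a procedure has $\mathrm{SDR}\le\alpha$ for every i.i.d. law of $(X,L)$ with $L\in[0,B_n]$. If it tracks $\pi\in(0,1]$ under $P$, then $\pi\le t^*$. If $\pi=t^*$, then $\theta\le t^*$.*

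*(ii) Suppose it is valid for all exchangeable laws with risks in $[0,B_n]$, and $m/n\to0$. If $\theta>t^*$, it cannot track any $\pi>0$ under $P$.*

*(iii) Fix $\Lambda>1$. No procedure that tracks $t^*$ under $P$ satisfies (5) for all i.i.d. nonnegative risks with the truncation level multiplied by $\Lambda$.*

The two theorems are proved in Appendices A.3 and A.4.

### 4.2 Fixed bounds: second-order optimality

We now return to a fixed true bound $B$. Let $\mathcal B$ consist of the $r^+=\max\{r:A_r\le cr\}$ smallest test scores. This is the BH selection with no finite-sample correction. It contains every version of SCoRE and SCoRE⁺ for every $\gamma\le\alpha$ (for SCoRE, see Lemma A.3).

**Theorem 4.4.** *Let $L\le B$ and $\gamma<\alpha$, and suppose Assumption 4.1 holds. Suppose also that $l(u)\ge\alpha+\delta$ for all $u\ge t^*-\eta$, for some $\delta,\eta>0$. There is a constant $C$, independent of $n$ and $m$, such that unboosted SCoRE⁺ has the following properties.*

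*(i) $\mathbb E|\mathcal B\setminus\mathcal R|\le C(1+m/n)$.*

*(ii) $\alpha-C(1/n+1/m)\le\mathrm{SDR}\le\alpha$.*

*(iii) Let $\mathcal R'\supseteq\mathcal R$ be any selection based on the calibration data, the test scores and independent randomness. If $\mathcal R'$ has $\mathrm{SDR}\le\alpha$ under $P$, then $\mathbb E|\mathcal R'\setminus\mathcal R|\le C(1+m/n)$.*

The extra condition is automatic when $l$ is nondecreasing. In that case $G(t_0)<\alpha t_0$ and $G(t^*)=\alpha t^*$ force $l(u)>\alpha$ for some $u<t^*$. The competitor in (iii) may know $P$, yet for $m=O(n)$ it gains only a bounded expected number of selections. The proof is in Appendix A.5.

## 5 Extension: covariate shift

Suppose the calibration and test samples are independent and i.i.d. from $P$ and $Q$, respectively. Let $dQ/dP=w(x)$ be known, and let $L\le B_0$. Fix a cap $M>0$, and give e-value zero to test points with $w(X_{n+j})>M$.

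Run Steps 1–4 on the remaining test points, with nominal bound $MB_0$ and calibration risks
$$
\tilde L_i=w(X_i)L_i\mathbf 1\{w(X_i)\le M\}.
$$
Use the original $m$ in $c$, $c_\gamma$ and e-BH.

**Corollary 5.1.** *These e-values satisfy (1), so all three versions have $\mathrm{SDR}\le\alpha$.*

*Proof.* Condition on the test points other than $j$. Let $e_j$ be the e-value that $j$ would receive if it were retained. Changing the law of that point from $Q$ to $P$ gives
$$
\mathbb E_Q[L_{n+j}\mathbf 1\{w(X_{n+j})\le M\}e_j]=\mathbb E_P[\tilde L_{n+j}e_j].
$$
Under $P$, the point is exchangeable with the calibration sample. Lemma A.2 holds for any number of other test scores and any $c>0$. Since $\tilde L\le MB_0\le D$, it bounds the right-hand side by one. ∎

When $\gamma<\alpha$ and $\max_i\tilde L_i\le\kappa MB_0$, the bound $MB_0$ again imposes only a minimum selection size. We do not claim that this procedure contains the self-normalized weighted version of SCoRE.

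## 6 Discussion

A bound on the risk need not be subtracted from the budget. It is enough that the budget of the selected set can absorb one worst-case risk, and Theorem 4.3 shows that this much is necessary to match the oracle. For loose bounds this gives a first-order gain over every version of SCoRE with $\gamma\le\alpha$. For a fixed bound, the first-order gain is over each fixed $\gamma<\alpha$. In that regime we claim no first-order gain over boosted SCoRE at $\gamma=\alpha$, and the benefit is that oracle power needs no randomization.

Some questions remain open. We have not determined the best possible power when $\theta\ge t^*$. We also do not know a natural deterministic rule that contains unboosted SCoRE at $\gamma=\alpha$ and has oracle power. Our deterministic power results use $\gamma<\alpha$.

## A Technical proofs

### A.1 A deterministic budget inequality

Fix scores $u_1,\dots,u_{m-1}$ and a pool of $n+1$ score–risk pairs $(v_k,\ell_k)$. In *configuration $k$*, the test scores are $v_k,u_1,\dots,u_{m-1}$, and the other $n$ pool members form the calibration set. Quantities computed in this configuration carry a superscript $k$. In particular, $d^k$ is the factor that Step 4 assigns to the test point $v_k$. Put
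$$
S(t)=\sum_{k}\ell_k\mathbf 1\{v_k\le t\},\qquad \rho_k=1+\#\{i:u_i<v_k\},\qquad \mathcal K=\{k:\rho_k\le b^k\}.
$$
Then $A^k(t)=S(t)-\ell_k\mathbf 1\{v_k\le t\}$, and $\mathcal K$ consists of the pool members that are candidates in their own configuration. In this subsection, $c>0$ is arbitrary and $c_\gamma=c\gamma/\alpha$.

Call $k\in\mathcal K$ a *step-up point* if $\rho_k\le a^k$, and a *step-down point* otherwise. Set $T_k=c_\gamma a^k$ in the first case and $T_k=c\rho_k$ in the second. Steps 1 and 2 give
$$
A^k(v_k)\le T_k-\omega^k\ \ \text{(step-up point)},\qquad A^k(v_k)\le T_k-\tilde\omega^k\ \ \text{(step-down point)}. \tag{6}
$$
The following lemma holds for any assignment of offsets to configurations with $\bar L^k\le\omega^k\le\tilde\omega^k$.

**Lemma A.1.** *Let $j,k\in\mathcal K$ satisfy $\omega^j\le\omega^k$ and $\tilde\omega^j\le\tilde\omega^k$. Then $D^j\ge T_k$. If, in addition, $k$ is a step-up point, $j\ne k$ and $\omega^j+\bar L^j\le\omega^k$, then $D^j\ge(\alpha/\gamma)T_k$.*

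*Proof.* For $j=k$, we have $D^k\ge cb^k\ge T_k$. Assume $j\neq k$.

*Suppose $k$ is a step-down point.* It suffices to show $b^j\ge\rho_k$. If $v_j\ge v_k$, then $b^j\ge\rho_j\ge\rho_k$.

If $v_j<v_k$, the test list of configuration $j$ is obtained from that of $k$ by lowering one score, and it has $\rho_k$ scores strictly below $v_k$. For every $r\le\rho_k$, we therefore have $s^j_{(r)}\le s^k_{(r)}$ and $s^j_{(r)}<v_k$. Hence
$$
A^j_r\le S(s^j_{(r)})=A^k(s^j_{(r)})\le A^k_r .
$$
Since $a^k<\rho_k$ and $\omega^j\le\omega^k$, this gives $a^j\ge a^k$. Every rank in $(a^j,\rho_k]$ thus lies in $(a^k,b^k]$. Such a rank passes Step 2 in configuration $k$, and so also in configuration $j$. Therefore $b^j\ge\rho_k$.

*Suppose $k$ is a step-up point.* Let $r=a^k$ and $t=s^k_{(r)}\ge v_k$. At least $r-1$ of the $u_i$ are at most $t$. If $v_j>t$, then $b^j\ge\rho_j\ge r$, so $D^j\ge cr$ and both claims hold.

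If $v_j\le t$, then $s^j_{(r)}\le t$. Since $k$ is a calibration point in configuration $j$,
$$
A^j_r\le S(t)=A^k_r+\ell_k\le c_\gamma r-\omega^k+\bar L^j .
$$
Thus $\omega^j-\bar L^j+A_r^j\le c_\gamma r$, which gives $\bar a^j\ge r$ and $D^j\ge c_\gamma r$. Under the additional condition, the same display gives $\omega^j+A^j_r\le c_\gamma r$. Then $b^j\ge a^j\ge r$ and $D^j\ge cr$. ∎

**Lemma A.2.** *With the offsets (3),*
$$
\Sigma:=\sum_{k\in\mathcal K}d^k\,\frac{\min(\ell_k,D^k)}{D^k}\le1 .
$$

*Proof.* Let $*$ be an index with the largest pool risk $x$, and let $y$ be the largest of the other risks. Then $\bar L^*=y$, and $\bar L^k=x$ for $k\ne*$. All configurations other than $*$ therefore share the same offsets, and these are at least the offsets of $*$. Write $\mathcal I=(\kappa B,B]$.

If $\mathcal K\subseteq\{*\}$, the sum has at most one term, and that term is at most one. We assume from now on that $\mathcal K\not\subseteq\{*\}$.

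*Case 1: $x,y\in\mathcal I$.* All configurations have the same offsets, and these are at least $B\ge x$. Let $k\in\mathcal K$ have the largest score. By (6),
$$
\sum_{j\in\mathcal K}\ell_j\le S(v_k)=A^k(v_k)+\ell_k\le T_k .
$$
Lemma A.1 gives $D^j\ge T_k$ for all $j\in\mathcal K$. Hence $\Sigma\le\sum_{j\in\mathcal K}\ell_j/D^j\le1$.

In the remaining cases, let $k$ have the largest score in $\mathcal K\setminus\{*\}$. Then
$$
\sum_{j\in\mathcal K\setminus\{*\}}\ell_j\le A^k(v_k)+y,\qquad D^j\ge T_k\ \text{ for all } j\in\mathcal K, \tag{7}
$$
where the second statement is Lemma A.1. It follows that $\Sigma\le1$ whenever the offset appearing in (6) is at least $x+y$.

*Case 2: $x\notin\mathcal I$.* Both offsets of $k$ equal $2x\ge x+y$, so $\Sigma\le1$.

*Case 3: $x\in\mathcal I$ and $y\le\kappa B$.* If $k$ is a step-down point, its offset is $(1+\kappa)B\ge x+y$, and we are done.

Otherwise $k$ is a step-up point with $\omega^k=B$. We have $\omega^*+\bar L^*=3y\le B$, so Lemma A.1 gives $D^*\ge(\alpha/\gamma)T_k$ if $*\in\mathcal K$. By (6) and (7),
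$$
\Sigma\le1-\frac{B-y}{T_k}+\mathbf 1\{*\in\mathcal K\}\,\frac{d^*B\gamma}{\alpha T_k}.
$$
This is at most one if $*\notin\mathcal K$. It is at most one if $\gamma<\alpha$, because then $B-y\ge(1-\kappa)B\ge B\gamma/\alpha$. It is also at most one if $d^*=1-y/B$, which includes the case $y=0$.

The only remaining possibility is that $\gamma=\alpha$ and $\rho_*\le\nu^*(B)$. In this situation, raise the offsets of configuration $*$ to $(B,(1+\kappa)B)$. The index $*$ stays in $\mathcal K$, and $D^*$ does not increase, since $b^*=a^*$ and $\bar a^*$ are nonincreasing in the offset. All configurations now have the same offsets, which are at least $x$. The argument of Case 1 gives $\sum_{j\in\mathcal K}\ell_j/D^j\le1$ for the modified denominators, and hence for the original ones. ∎

### A.2 Proof of Theorem 3.1

*Parts (i) and (ii).* Fix $j$. Pool test point $j$ with the calibration points, and let the $u_i$ be the other test scores. Exchanging test point $j$ with a calibration point preserves the joint law, and Algorithm 1 is symmetric in the calibration data. Therefore
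$$
\mathbb E[\min(L_{n+j},D)E_j]=\mathbb E\,\Sigma\le1 .
$$
For $j\in\mathcal R$, we have $D=c|\mathcal R|$ and $1/|\mathcal R|=\alpha E_j/m$. Summing over $j$ gives (5). If the risks are at most $B$, then $L_{n+j}\le D$, so (1) holds. Part (ii) now follows from the results quoted in Section 2.2.

For part (iii) we need two properties of (2).

**Lemma A.3.** *If $E_j^{\mathrm S}>0$, then $\rho_j\le\nu(B)$. If $\nu(0)>\nu(B)$, then $E^{\mathrm S}_j\le(n+1)/(c_\gamma\nu(0))$ for all $j$.*

*Proof.* For $t\ge s_{n+j}$, the inequality defining $t_j(\ell)$ reads $\ell+A(t)\le c_\gamma R(t)$. Suppose $E^{\mathrm S}_j>0$. Then $t=t_j(B)\ge s_{n+j}$, and $r=R(t)$ satisfies $B+A_r\le c_\gamma r$. Hence $\rho_j\le r\le\nu(B)$.

Now suppose also that $r_0=\nu(0)>\nu(B)$, and put $\ell=c_\gamma r_0-A_{r_0}\in[0,B)$. The score $s_{(r_0)}\ge s_{n+j}$ satisfies the defining inequality for this $\ell$. Thus $t_j(\ell)\ge s_{(r_0)}$, and the denominator in (2) is at least $\ell+A_{r_0}=c_\gamma r_0$. ∎

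*Part (iii).* If $\nu(B)=0$, SCoRE selects nothing. Assume $\nu(B)\ge1$. Since $\bar L\le\omega\le B$,
$$
\nu(B)\le a\le\bar a\le\nu(0),\qquad B\le c_\gamma\nu(B)\le cb .
$$
Hence $D=\max\{cb,c_\gamma\bar a\}$. By Lemma A.3, every $j$ with $E_j^{\mathrm S}>0$ belongs to $\mathcal C$ and has $d_j=1$.

If $D=cb$ and no candidate has $d_j<1$, every version of SCoRE⁺ selects all of $\mathcal C$, and the claim follows.

Otherwise, either $c_\gamma\bar a>cb$, or else $\gamma=\alpha$ and $b=a>\nu(B)$. In both situations $\nu(0)>\nu(B)$ and $D=c_\gamma\bar a\le c_\gamma\nu(0)$. Lemma A.3 then gives $E_j\ge E_j^{\mathrm S}$ for all $j$. The claim follows because e-BH is monotone in its inputs. ∎

### A.3 Proof of Theorem 4.2

The law of large numbers, monotonicity and the continuity of $G$ give $A(t)/(n+1)\to G(t)$ and $R(t)/m\to t$, uniformly in $t$ and in probability. Therefore
$$
\max_{r\le m}\big|A_r/(n+1)-G(r/m)\big|=o_P(1). \tag{8}
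$$

*Part (i).* Integrability gives $\bar L=o_P(n)$. If $\theta>0$, then $\bar L\le\kappa B_n$ with probability tending to one, and both offsets equal $2\bar L$. If $\theta=0$, both offsets are at most $2\max(\bar L,B_n)$. In either case they are $o_P(n)$.

Fix $\varepsilon>0$. By (8) and Assumption 4.1, the following hold with probability tending to one:

- rank $\lceil t_0m\rceil$ passes Step 1;
- every rank in $[t_0m,(t^*-\varepsilon)m]$ passes the inequality in Step 2;
- no rank $r\ge(t^*+\varepsilon)m$ satisfies $A_r\le cr$.

It follows that $b/m\to t^*$ in probability and $\bar a/m\le t^*+o_P(1)$. Since $\theta<t^*$, we also have $B_n\le cb$ with probability tending to one. For $\gamma<\alpha$, both conditions in (4) thus hold with probability tending to one. The sets $\mathcal C$ and $\mathcal O_{t^*}$ are nested, so $\mathcal R$ tracks $t^*$.

For $\gamma=\alpha$, we obtain $D/(cb)\to1$ in probability. If $\theta>0$, then $\bar L/B_n\to0$ in probability, and we put $k=b$. If $\theta=0$, then $\nu(B_n)/m\to t^*$ in probability by (8), and we put $k=\nu(B_n)$. In both cases $k/m\to t^*$, and the $k$ smallest scores all have e-values at least $(1-o_P(1))\,m/(\alpha k)$. Homogeneous boosting selects all of them with probability tending to one. It selects nothing outside $\mathcal C$, so it tracks $t^*$.

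*Part (ii).* By Lemma A.3, SCoRE selects at most $\nu(B_n)$ points, and (8) gives $\nu(B_n)/m\le t_{\theta,\gamma}+o_P(1)$. The set defining $t_{\theta,\gamma}$ is compact. It is disjoint from $[t^*,1]$ if $\theta>0$ or $\gamma<\alpha$.

*Part (iii).* Let $r=\nu(B_n)$. By Lemma A.3, a nonempty unboosted selection at $\gamma=\alpha$ requires $\nu(0)=r\ge1$. The event $r=m$ has vanishing probability, since $G(1)>\alpha$. If $r<m$, then
$$
A_{r+1}-A_r>c(r+1)-(cr-B_n)>B_n .
$$
At least two calibration scores then lie between consecutive test scores, so two calibration points are adjacent in the joint ordering. By a union bound, this has probability at most $n(n-1)/(n+m)$, which tends to zero. ∎

### A.4 Proof of Theorem 4.3

Let $\mathcal R'$ be the output on a sample from $P$, and suppose it tracks $\pi>0$.

*Part (i).* Fix $\lambda\ge0$ and put $\varepsilon=\lambda/(n\pi)$, which is at most one for large $n$. Independently for each point with $U\le\pi$, raise its risk to $B_n$ with probability $\varepsilon$. The modified sample is i.i.d. with risks in $[0,B_n]$, and its features are unchanged.

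Let $J$ be the number of calibration points with $U\le\pi$. Given the original sample, no calibration risk is modified with probability $(1-\varepsilon)^J$. On that event the procedure still outputs $\mathcal R'$. The event is conditionally independent of the test modifications, so validity for the modified law gives
$$
\alpha\ge\mathbb E\left[(1-\varepsilon)^J\,
\frac{\sum_{j\in\mathcal R'}L_{n+j}+\varepsilon\sum_{j\in\mathcal R'\cap\mathcal O_\pi}(B_n-L_{n+j})}{1\vee|\mathcal R'|}\right]. \tag{9}
$$
The integrand is nonnegative and converges in probability to $e^{-\lambda}(G(\pi)+\lambda\alpha\theta)/\pi$. By Fatou's lemma,
$$
G(\pi)+\lambda\alpha\theta\le\alpha\pi e^{\lambda}\qquad\text{for all }\lambda\ge0 .
$$
Taking $\lambda=0$ gives $\pi\le t^*$. If $\pi=t^*$, the inequality becomes $\theta\le t^*(e^\lambda-1)/\lambda$. Letting $\lambda\downarrow0$ gives $\theta\le t^*$.

*Part (ii).* Let $J'$ count the points with $U\le\pi$ among all $n+m$. If $J'>0$, choose one of them uniformly and raise its risk to $B_n$. The resulting sample is exchangeable. If the chosen point is a test point, the output is unchanged. Hence
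$$
\alpha\ge\mathbb E\left[\frac{B_n\,|\mathcal R'\cap\mathcal O_\pi|}{(1\vee J')(1\vee|\mathcal R'|)}\right].
$$
Since $m/n\to0$, the integrand tends in probability to $\alpha\theta/\pi$. Fatou's lemma and part (i) give $\theta\le\pi\le t^*$.

*Part (iii).* Suppose such a procedure exists. Choose $\theta\in(t^*,\Lambda t^*)$, and use the modification from part (i) with $B_n=\theta\alpha n$ and $\pi=t^*$. The enlarged truncation is inactive on the event $\{B_n\le\Lambda c|\mathcal R'|\}$, whose probability tends to one. Thus (9) holds with the indicator of this event inserted, and the limit is the same. This gives $\theta\le t^*$, a contradiction. ∎

### A.5 Proof of Theorem 4.4

This proof and the next use the notation
$$
V(t)=\sum_{j=1}^mL_{n+j}\mathbf 1\{U_{n+j}\le t\},\qquad g(t)=cR(t)-A(t),\qquad Z(t)=\frac{V(t)}m-\frac{A(t)}{n+1}.
$$
When $R(t)>0$,
$$
\frac{V(t)}{R(t)}-\alpha=\frac m{R(t)}\Big(Z(t)-\frac{g(t)}{n+1}\Big). \tag{10}
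$$
We also use two standard facts (van der Vaart and Wellner, 1996, Sections 2.5 and 2.14). For bounded $\varphi$, the class $\{\varphi\,\mathbf 1\{U\le t\}:t\in[0,1]\}$ is Donsker. The supremum of the absolute value of its normalized empirical process has a sub-Gaussian tail, uniformly in the sample size.

Let $N=\min(n,m)$ and $J(t)=\#\{i\le n:U_i\le t\}$. Constants $C$ may change from line to line. Let $\Delta$ be $1/n$ plus the sum of the uniform norms of the five processes
$$
\frac{R(t)}m-t,\quad \frac{J(t)}{n+1}-t,\quad \frac{A(t)}{n+1}-G(t),\quad \frac{V(t)}m-G(t),\quad \frac1m\sum_{j\in\mathcal O_t}l(U_{n+j})-G(t).
$$
Fix a sufficiently small constant $\varepsilon>0$, and let $\mathcal G=\{\Delta\le\varepsilon\}$. Then
$$
\mathbb E\Delta^2\le C/N,\qquad \mathbb P(\mathcal G^c)\le Ce^{-N/C}.
$$

*Step 1: localization.* Decrease $\eta$ so that $t_1=t^*-\eta>t_0$ and $t_2=t^*+\eta<1$. Let $\mathcal F_t$ record the calibration and test points with $U\le t$, including their risks. Define the stopping time
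$$
\tau=\inf\{t\ge t_1:g(t)<2B\}\wedge t_2 .
$$

The function $\alpha t-G(t)$ is positive on $[t_0,t_1]$, vanishes at $t^*$, and decreases at rate at least $\delta$ on $[t_1,1]$. It differs from $g(t)/(n+1)$ by at most $C\Delta$. The downward jumps of $g$ occur at calibration scores and have size at most $B$. Consequently, on $\mathcal G$,
$$
g\ge2B\ \text{ on }[t_0,\tau),\qquad B\le g(\tau)<2B,\qquad |\tau-t^*|\le C\Delta,\qquad r^+\le m(t^*+C\Delta). \tag{11}
$$

On $\mathcal G$ we also have $a\ge R(t_0)$, because $G(t_0)<\gamma t_0$. Since $\tilde\omega\le2B$, the first statement in (11) gives $b\ge R(\tau)$. Hence $cb\ge g(\tau)\ge B$. Moreover, $\gamma\bar a\le\gamma r^+\le\alpha b$, because $\gamma<\alpha$ and $\varepsilon$ is small. By (4),
$$
\mathcal O_\tau\subseteq\mathcal R\subseteq\mathcal B\qquad\text{on }\mathcal G. \tag{12}
$$

*Step 2: the gap to $\mathcal B$.* The event $\mathcal G$ is contained in the $\mathcal F_\tau$-measurable event
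$$
\mathcal H=\big\{g(\tau)<2B,\ \ |R(\tau)/m-\tau|\le\varepsilon,\ \ |J(\tau)/(n+1)-\tau|+1/n\le\varepsilon\big\}.
$$
Condition on $\mathcal F_\tau$ and work on $\mathcal H$. The remaining points are independent draws from $P(\cdot\mid U>\tau)$.

For each $k\ge1$ with $\tau+(k-1)/N<1$, let $I_k=(\tau+(k-1)/N,\ \tau+k/N]$ and
$$
Y_k=\frac\alpha m\big\{R(\tau+k/N)-R(\tau)\big\}-\frac1{n+1}\big\{A(\tau+(k-1)/N)-A(\tau)\big\}.
$$
If $g\ge0$ somewhere on $I_k$, then $Y_k\ge-2B/N$.

Conditionally, $Y_k$ is a sum of independent terms bounded by $C/N$ in absolute value. Since $1-\tau\ge1-t_2$, its variance is at most $Ck/N^2$, and its mean is at most
$$
\frac{\alpha(1+C\varepsilon)k-(\alpha+\delta)(1-C\varepsilon)(k-1)}N\le\frac{C-\delta k/2}N .
$$
Bernstein's inequality gives $\mathbb P(Y_k\ge-2B/N\mid\mathcal F_\tau)\le Ce^{-k/C}$. Summing over later intervals, the event $\Omega_k$ that $g\ge0$ somewhere on $\bigcup_{k'\ge k}I_{k'}$ satisfies a bound of the same form.

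Let $H_k$ be the number of test scores in $I_k$. Since $m/N\ge1$, we have $\mathbb E[H_k^2\mid\mathcal F_\tau]\le C(m/N)^2$. Also, $r^+-R(\tau)\le\sum_kH_k\mathbf 1_{\Omega_k}$. The Cauchy–Schwarz inequality yields
$$
\mathbb E\big[(r^+-R(\tau))\mathbf 1_{\mathcal G}\big]\le Cm/N . \tag{13}
$$
Together with (12) and the bound on $\mathbb P(\mathcal G^c)$, this proves (i).

*Step 3: the attained level.* An unrevealed point appears at $u$ with hazard $1/(1-u)$ and has mean risk $l(u)$. Hence $Z-\Gamma$ is a bounded martingale on $[0,t_2]$, where
$$
\Gamma(t)=\int_0^t\frac{l(u)}{1-u}\Big(\frac{m-R(u)}m-\frac{n-J(u)}{n+1}\Big)du .
$$
The integrand is at most $C\Delta$ in absolute value. The bound $|\tau-t^*|\le C\Delta$ also holds off $\mathcal G$, because $\Delta>\varepsilon$ there. Finally, $\mathbb E\Gamma(t^*)=\mathbb EZ(t^*)=G(t^*)/(n+1)\ge0$. Optional stopping gives
$$
\mathbb EZ(\tau)=\mathbb E\Gamma(\tau)\ge\mathbb E\Gamma(t^*)-C\,\mathbb E\Delta^2\ge-C/N .
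$$

On $\mathcal G$, we have $|Z(\tau)|\le\Delta$ and $|R(\tau)/m-t^*|\le C\Delta$. By (10)–(12), on this event,
$$
\frac{\sum_{j\in\mathcal R}L_{n+j}}{|\mathcal R|}\ge\frac{V(\tau)}{r^+}
\ge\alpha+\frac{Z(\tau)}{t^*}-C\Delta^2-\frac CN-C\,\frac{r^+-R(\tau)}m .
$$
Taking expectations and using (13) proves the lower bound in (ii). The upper bound is Theorem 3.1(ii).

*Step 4: enlargements.* Both $\mathcal R$ and $\mathcal R'$ see the test points only through their scores. Their SDRs are therefore unchanged when $L_{n+j}$ is replaced by $l(U_{n+j})$.

On $\mathcal G$, (11) and (12) show that the average of $l$ over $\mathcal R$ is at most $\alpha+\delta/2$. They also show that every test point outside $\mathcal R$ has $l\ge\alpha+\delta$. So the average over $\mathcal R'$ exceeds the average over $\mathcal R$ by at least $\delta|\mathcal R'\setminus\mathcal R|/(2m)$. It follows that
$$
\alpha\ge\mathrm{SDR}(\mathcal R')\ge\mathrm{SDR}(\mathcal R)+\frac\delta{2m}\,\mathbb E|\mathcal R'\setminus\mathcal R|-Ce^{-N/C}.
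$$
Part (ii) now gives (iii). ∎

### A.6 Proof of Proposition 3.4

Fix $0<\beta<\min(\alpha,1-\alpha)$, and let the score $U$ be uniform. Put $l(u)=\alpha-\beta$ on $[0,\frac15]\cup(\frac35,\frac45]$ and $l(u)=\alpha+\beta$ elsewhere. Given $U$, let $L=l(U)$ if $U\le\frac25$, and let $L$ be Bernoulli with mean $l(U)$ otherwise.

Set $t_1=\frac25$, $t_2=\frac45$ and $h(t)=\alpha t-G(t)$. Then $h>0$ on $(0,t_1)$, $h(t_1)=h(t_2)=0$, and $h<0$ on $(t_1,1]\setminus\{t_2\}$. With $m=n$, the processes
$$
W_n=\sqrt n\,\big(g/(n+1)-h\big),\qquad Z_n=\sqrt n\,Z
$$
converge jointly to continuous centered Gaussian processes $W_\infty$ and $Z_\infty$. Also, $\mathbb E\sup_t Z_n(t)^2$ is bounded in $n$.

Let $\hat t$ be the largest selected score. With probability $1-O(n^{-2})$, we have $n/10\le R(\hat t)<n$, and at most $C\log n$ calibration scores lie between any two consecutive test scores. The latter holds because $k$ given positions in the joint ordering are all calibration points with probability at most $2^{-k}$.

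On this event, the next test score after $\hat t$ fails the selection inequality, so $z\le g(\hat t)\le z+C\log n$. By (10),
$$
\sqrt n\Big(\frac{V(\hat t)}{R(\hat t)}-\alpha\Big)=\frac n{R(\hat t)}\,Z_n(\hat t)+O\Big(\frac{\log n}{\sqrt n}\Big). \tag{14}
$$

Uniform convergence shows that $\hat t$ is within $o_P(1)$ of $\{t_1,t_2\}$. Fix $\varepsilon>0$.

- If $W_n(t_2)>\varepsilon$ and $n$ is large, then $g(t_2)>z$. The last test score below $t_2$ then passes the selection inequality.
- If $W_n(t_2)<-\varepsilon$, then $g<0$ in a small fixed neighborhood of $t_2$, outside an event of arbitrarily small probability. This follows from asymptotic equicontinuity and the fact that $h\le0$ near $t_2$.

The variance $\sigma^2$ of $W_\infty(t_2)$ is positive. Letting $\varepsilon\downarrow0$, we conclude that (14) converges in distribution to
$$
\frac{Z_\infty(t_1)}{t_1}+\Big(\frac{Z_\infty(t_2)}{t_2}-\frac{Z_\infty(t_1)}{t_1}\Big)\mathbf 1\{W_\infty(t_2)>0\}. \tag{15}
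$$
On the event above, (14) is uniformly integrable, and the complement contributes $O(n^{-3/2})$ to the mean. Hence $\sqrt n(\mathrm{SDR}-\alpha)$ converges to the mean of (15).

For $t\le t_2$, adding the test and calibration contributions gives
$$
\operatorname{Cov}\big(Z_\infty(t),W_\infty(t_2)\big)=\alpha G(t)(1-t_2)+\mathbb E[L^2\mathbf 1\{U\le t\}]-G(t)G(t_2).
$$
Since $G(t_i)/t_i=\alpha$ for $i=1,2$, only the middle term contributes to the difference in (15). For centered jointly Gaussian $(\zeta,W)$ with $\operatorname{Var}W=\sigma^2$, we have $\mathbb E[\zeta\mathbf 1\{W>0\}]=\operatorname{Cov}(\zeta,W)/(\sigma\sqrt{2\pi})$. The mean of (15) is therefore
$$
\frac{\mathbb E[L^2\mid U\le t_2]-\mathbb E[L^2\mid U\le t_1]}{\sigma\sqrt{2\pi}}
=\frac{\alpha(1-\alpha)-\beta^2}{2\sigma\sqrt{2\pi}}>0 .
$$
∎
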